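# Asymptotically optimal induced-universal graphs for hereditary classes of minimal speed and for posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The smallest graph that contains every triangle-free graph on $n$ vertices as an induced subgraph is shown to have $(2+o(1))2^{n/4}$ vertices. More generally, a hereditary class with coloring number $r\ge2$ needs at least $(r-o(1))2^{(1-1/r)n/2}$ vertices, and the classes that attain this bound are characterized. They include the $K_{r+1}$-free graphs and the chordal graphs. The method also gives the value $(2\sqrt2+o(1))2^{n/4}$ for comparability graphs and for the number of labels needed to represent posets. Its relation to earlier work and its limitations are discussed.

## I. Introduction

A graph is *induced-universal* for a family if it contains each member as an induced subgraph. Minimizing its order is a problem that goes back to Moon [1]. It amounts to finding the shortest distinct vertex labels from which adjacency can be decided [2]. Let $\mathcal G_n$ be the set of graphs on $\{1,\dots,n\}$ in a class $\mathcal G$, and let $u(\mathcal G_n)$ be the least order of an induced-universal graph for it. An embedding determines the embedded graph, so

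$$u(\mathcal G_n)\ge|\mathcal G_n|^{1/n}.\tag{1}$$

For the class of all graphs, Moon came within a factor $O(n)$ of (1). Alstrup, Kaplan, Thorup and Zwick [3] reduced the factor to a constant, and Alon [4] reduced it to $1+o(1)$. The last two papers also treat bipartite graphs.

Much less is known for other dense classes. A hereditary class with coloring number $r\ge2$ has $2^{(1-1/r+o(1))n^2/2}$ members on $n$ vertices [5], [6]. Bonamy, Esperet, Groenland and Scott [7] proved the matching estimate

$$\log_2u(\mathcal G_n)=\Big(1-\frac1r\Big)\frac n2+o(n).\tag{2}$$

This leaves $u(\mathcal G_n)$ undetermined by a factor $2^{o(n)}$, already for triangle-free graphs. For comparability in posets and reachability in digraphs, the same authors obtained labels of $n/4+O(n^{3/4}\log^2n)$ bits, improving on $n/3+o(n)$ [8].

In this paper we determine the remainder in (2), up to $o(1)$, for a large family of classes. The remainder is always at least $\log_2r-o(1)$, and Theorem 1 gives a necessary and sufficient condition for equality. The condition only involves the number of graphs in the class and the partitions into cliques and independent sets that the class permits. Classical enumeration theorems therefore yield the asymptotics of $u(\mathcal G_n)$ for many classes (Corollary 1). Comparability graphs do not meet the condition, but the method applies to them as well, and their remainder is $3/2+o(1)$ (Theorem 2).

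An enumeration theorem may discard atypical graphs, whereas a universal graph must contain all of them. We show that each local deviation from the typical structure, apart from boundedly many, makes the graph cheaper to describe. We then arrange the saving so that it can be decoded from two labels. Section IV relates this to earlier methods and describes what remains open.

## II. Notation, definitions and statement of the results

### A. Notation

Logarithms are to base 2, $H_2$ is the binary entropy function, and $[n]:=\{1,\dots,n\}$. Classes are closed under isomorphism, and $\mathcal C_n$ is the set of members of $\mathcal C$ with ground set $[n]$. A class of graphs is *hereditary* if it is closed under taking induced subgraphs. A vertex set is *homogeneous* if it is a clique or an independent set. Given an integer $r\ge2$, we put

$$\lambda:=\tfrac12\big(1-\tfrac1r\big).$$

Thus $\lambda\ge1/4$, and a $K_{r+1}$-free graph on $s$ vertices has at most $\lambda s^2$ edges.

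### B. Definitions

**Definition 1.** A *structure* assigns a symbol to each ordered pair of distinct points. For graphs the symbols are $0$ and $1$. For posets they are $\prec$, $\succ$ and $\parallel$ (incomparable). Reversing a pair exchanges $\prec$ and $\succ$ and fixes the other symbols. A *host* for a family is a structure over the same symbols that contains each member as an induced substructure. The least number of points in a host for $\mathcal C_n$ is $u(\mathcal C_n)$. ◊

A host for posets is thus an oriented graph. It need not be transitive.

**Definition 2.** Let $\mathcal H(a,b)$ be the class of graphs whose vertices can be partitioned into $a$ cliques and $b$ independent sets, some possibly empty. The *coloring number* $r$ of a hereditary class $\mathcal G$ is the supremum of $a+b$ subject to $\mathcal H(a,b)\subseteq\mathcal G$. A pair $(a,b)$ attaining it is a *type* of $\mathcal G$. ◊

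**Definition 3.** A hereditary class $\mathcal G$ with coloring number $2\le r<\infty$ has *minimal speed* if

$$|\mathcal G_n|\le r^n\,2^{\lambda n^2+o(n)}.\qquad◊$$

By Lemma 4 below, no class with coloring number $r$ grows more slowly than this.

### C. Results

**Proposition 1.** Let $\mathcal G$ be a hereditary class with coloring number $2\le r<\infty$. If $\mathcal G$ has minimal speed and $\nu$ types, then

$$u(\mathcal G_n)\le(\nu r+o(1))\,2^{\lambda n}.$$

*Proof:* See Section III-A. ∎

Since $\nu\le r+1$, every class of minimal speed has labels of $\lambda n+O(1)$ bits. The proposition is the main step toward the following characterization.

**Theorem 1.** Let $\mathcal G$ be a hereditary class with coloring number $2\le r<\infty$.

(i) We have $u(\mathcal G_n)\ge(r-o(1))2^{\lambda n}$.

(ii) We have $u(\mathcal G_n)=(r+o(1))2^{\lambda n}$ if and only if $\mathcal G$ has minimal speed and exactly one type.

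*Proof:* See Section III-B. ∎

**Corollary 1.** The formula $u(\mathcal G_n)=(r+o(1))2^{(1-1/r)n/2}$ holds for each of the following classes.

(i) The graphs with no subgraph $F$, where $\chi(F)=r+1\ge3$ and deleting some edge of $F$ lowers its chromatic number. In particular, it holds for $K_{r+1}$-free graphs.

(ii) The graphs with no induced $C_4$, the chordal graphs and the split graphs, with $r=2$.

(iii) The graphs with no induced $C_{2r+1}$, for $r\ge4$.

*Proof:* In each class, almost all members can be partitioned into $r$ homogeneous sets. This is proved in [9] for (i) and in [11] for (iii). For (ii), almost all graphs with no induced $C_4$ are split [10], and the chordal graphs lie between these two classes. Since $|\mathcal H(a,b)_n|\le r^n2^{\lambda n^2}$ when $a+b=r$, it remains to identify the types.

In (i), large cliques contain $F$, so the only type is $(0,r)$. In (ii), $C_4$ lies in $\mathcal H(2,0)$ and $\mathcal H(0,2)$, so the only type is $(1,1)$. In (iii), $C_{2r+1}$ lies in $\mathcal H(r+1,0)$ but not in $\mathcal H(r,0)$. It lies in $\mathcal H(r-b,b)$ for every $b\ge1$; for $b=1$, take $r-1$ edges and three pairwise nonadjacent vertices. So the only type is $(r,0)$. ∎

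**Theorem 2.** If $\mathcal C$ is the class of posets or the class of comparability graphs, then

$$u(\mathcal C_n)=(2\sqrt2+o(1))\,2^{n/4}.$$

*Proof:* See Section III-C. ∎

**Remark 1.** The strong components of a digraph form a poset. Giving each vertex the label of its component, we see that reachability in $n$-vertex digraphs can be decided from labels drawn from a set of size $2^{n/4+3/2+o(1)}$. This is optimal, because the lower bound in Theorem 2 comes from (1), which does not require distinct labels. ◊

## III. Proofs

We begin with three lemmas that serve both graphs and posets. Throughout, $n$ is sufficiently large and $V:=[n]$.

A *model* consists of a finite set of colors, an integer $N_\alpha\ge n^6$ for each color $\alpha$, and a distribution $p_{\alpha\alpha'}$ on the symbols for each ordered pair of colors, consistent with reversal. Its *size* is $\sum_\alpha N_\alpha$. For a structure $G$ on $V$, a coloring $\alpha(\cdot)$ of $V$ and $S\subseteq V$, define

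$$\ell(S):=\sum_{v\in S}\log N_{\alpha(v)},\qquad c(S):=\sum_{\substack{u,v\in S\\u<v}}\log\frac1{p_{\alpha(u)\alpha(v)}(G(u,v))}.$$

Let $A(S)$ be the number of color-preserving embeddings of $G[S]$ into $G$. We call $G$ *cheap* for the model if some coloring satisfies

$$\Gamma:=\sum_{|S|\ge2}A(S)\,2^{c(S)-\ell(S)}\le n^{-4}.\tag{3}$$

**Lemma 1.** The structures that are cheap for a model have a host whose number of points is the size of the model.

*Proof:* We use Janson's form of Suen's inequality [12, Theorem 3]. Let each indicator $I_i$ be a function of a set of independent variables, and write $i\sim j$ if $i\ne j$ and the two sets intersect. Put $\mu=\sum_i\mathrm EI_i$, $\Delta=\frac12\sum_i\sum_{j\sim i}\mathrm E[I_iI_j]$ and $\delta^*=\max_i\sum_{j\sim i}\mathrm EI_j$. Then

$$\Pr\Big\{\sum_iI_i=0\Big\}\le\exp\Big(-\min\Big\{\frac{\mu^2}{8\Delta},\frac\mu{6\delta^*},\frac\mu2\Big\}\Big).\tag{4}$$

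Take $N_\alpha$ points of each color $\alpha$, and draw the symbols of the pairs independently according to their colors. Fix a cheap $G$ and a coloring satisfying (3). For each color-preserving injection $\varphi$ of $V$ into these points, let $I_\varphi$ indicate that $\varphi$ is an embedding. Its mean is $\pi:=2^{-c(V)}$. The number of injections lies between $2^{\ell(V)}/2$ and $2^{\ell(V)}$. Hence

$$\mu\ge\tfrac12\pi2^{\ell(V)}\ge\frac1{2\Gamma},\qquad\delta^*\le\pi\,n^2n^{-6}2^{\ell(V)}\le2\mu n^{-4}.$$

Suppose that $\varphi\sim\psi$. Then $S:=\psi^{-1}(\varphi(V))$ has at least two points. The mean of $I_\varphi I_\psi$ is $\pi^22^{c(S)}$ if $\varphi^{-1}\psi$ embeds $G[S]$ into $G$, and is zero otherwise. Given $\varphi$, $S$ and this embedding, there are at most $2^{\ell(V)-\ell(S)}$ choices of $\psi$. Thus $2\Delta\le\mu\pi2^{\ell(V)}\Gamma\le2\mu^2\Gamma$.

By (4), $G$ fails to embed with probability at most $e^{-n^4/12}$. There are at most $3^{n^2}$ structures on $V$, so some outcome contains all the cheap ones. ∎

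We next set up the regularity method, which is also the basis of (2). Let $B$ be the adjacency matrix of $G$. If $G$ is a poset, number its points along a linear extension and let $B$ be the adjacency matrix of its comparability graph.

Given an integer $q$, split $V$ into $q$ nearly equal intervals. Szemerédi's lemma [13] refines these into at most $T(q)$ cells $\Pi_i$, such that the pairs of cells that are not $(1/q)$-regular cover at most $n^2/q$ pairs of points. Let $W(u,v)$ be the density of $B$ between the cells of $u$ and $v$, rounded down to a multiple of $1/q$. For all $P,Q\subseteq V$,

$$\sum_{i,j}\Big|\sum_{\substack{u\in P\cap\Pi_i,\ v\in Q\cap\Pi_j\\u<v}}(B-W)(u,v)\Big|\le\frac{5n^2}q.\tag{5}$$

Indeed, pairs within one interval contribute at most $2n^2/q$. Irregular pairs, regular pairs and rounding contribute at most $n^2/q$ each. We let $q=q(n)\to\infty$ so slowly that $q\le T(q)\le\log n$.

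Inequality (5) gives the usual *counting principle*. Consider a sum over $V^s$ of a product of factors with values in $[0,1]$. Replacing a factor $B(x,y)$ by $W(x,y)$, or $1-B(x,y)$ by $1-W(x,y)$, changes the sum by $O(n^s/q)$, provided that no other factor involves both $x$ and $y$, except possibly $\mathbb 1\{x<y\}$. To see this, fix the other variables. The remaining factors then form a product of a function of $x$ and a function of $y$, each an average of indicators.

Put $\zeta:=1/\log q$, and let $R$ be the graph of pairs with $\zeta\le W(u,v)\le1-\zeta$.

**Lemma 2.** For each $r\ge2$ there are structures $U_n$ with $o(2^{\lambda n})$ points and the following property. Let $G$ be a graph or poset on $[n]$, for $n$ in an infinite set. Suppose that $G$ does not embed in $U_n$ and that $R$ has $o(n^{r+1})$ copies of $K_{r+1}$. Then $V$ has a partition into sets $V_1,\dots,V_r$ of size $n/r+o(n)$ with

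$$\sum_{i\ne j}\ \sum_{u\in V_i,\,v\in V_j}\big|W(u,v)-\tfrac12\big|=o(n^2).\tag{6}$$

*Proof:* We use one model for each possible table of values of $W$ on pairs of cells. There are $2^{o(\sqrt n)}$ tables. A color is a pair $(v,i)$ of a point and a cell index, and $N_{(v,i)}:=\lceil2^{\lambda n-\sqrt n}\rceil$. For $u<v$, colors $(u,i)$ and $(v,j)$ receive the symbol $1$ (or $\prec$) with the tabulated probability, clipped to $[1/q,1-1/q]$. In all other cases they receive $0$ (or $\parallel$). Let $U_n$ be the disjoint union of the hosts from Lemma 1.

Color each point of $G$ by itself and its cell, so that $A(S)=1$. Put $E(S):=\sum_{u<v\in S}H_2(W(u,v))$. Each pair contributes at most $\log q$ to $c(S)$, and (5) gives

$$c(S)\le E(S)+O(n^2\log q/q).\tag{7}$$

By the removal lemma [14], deleting $o(n^2)$ edges makes $R$ free of $K_{r+1}$. Hence, uniformly in $S$,

$$E(S)\le e(R[S])+H_2(\zeta)n^2\le\lambda|S|^2+o(n^2).\tag{8}$$

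Suppose that $E(V)\le(\lambda-\gamma)n^2$ infinitely often, for some fixed $\gamma>0$. For those $n$ we bound $c(S)$ in three ranges.

- If $|S|\le n/\log^2q$, then $c(S)\le|S|^2\log q=o(n|S|)$. For larger $S$, the error in (7) is $o(n|S|)$.
- If $n/\log^2q<|S|\le\lambda n$, then $E(S)\le|S|^2/2\le\lambda n|S|/2$.
- If $|S|>\lambda n$, the geometric mean of (8) and $E(S)\le E(V)$ gives $E(S)\le(\sqrt{\lambda(\lambda-\gamma)}+o(1))n|S|$.

Thus $\ell(S)-c(S)=\Omega(n|S|)$ for all $S$. So $G$ is cheap, a contradiction.

It follows that $E(V)\ge\lambda n^2-o(n^2)$, and by (8) the same holds for $e(R)$. By the stability theorem [15], $R$ differs in $o(n^2)$ pairs from a balanced complete $r$-partite graph. The average of $H_2(W)$ over the pairs joining its parts is then $1-o(1)$, which gives (6). ∎

The third lemma treats nearly typical structures. A *template* is a finite set $I$ of *layers*, with a set of one or two *allowed* symbols for each ordered pair of layers, consistent with reversal. Two layers are *free* to each other if two symbols are allowed between them. We require the graph of free pairs to be loopless and $r$-colorable.

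A *layering* of $G$ is a partition $(L_i)_{i\in I}$ of $V$, in which empty sets may occur. A pair of points is *abnormal* if its symbol is not allowed. Layer $j$ is *large* if $|L_j|\ge\beta n$, where $\beta:=1/(5r)$.

Let $Q$ be a set of $p$ points whose layers are all free to $j$. There are $2^p$ allowed *patterns* of symbols between $Q$ and a point of $L_j$. We call $Q$ a *$(k,\varepsilon)$-defect* if $1\le p\le k$ and, for some large $j$ of this kind, some allowed pattern is shown by at most $\varepsilon n$ points of $L_j$. That pattern is called *rare*.

**Lemma 3.** Fix a template, weights $w_i\ge0$ not all zero, integers $k\ge2$ and $C\ge1$, and $\delta>0$. There is an $\varepsilon>0$ such that, for large $n$, one host with at most $(\sum_iw_i+\delta)2^{\lambda n}$ points contains every $G$ that has a layering with the following properties.

(a) Every point lies in at most $\varepsilon n$ abnormal pairs.

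(b) Every layer is free to some large layer.

(c) Some probability vector $(x_i)$ satisfies $\big||L_i|-x_in\big|\le\varepsilon n$ for all $i$ and $\prod_iw_i^{x_i}\ge1$, where $0^0=1$.

(d) For some maximal family of disjoint $(k,\varepsilon)$-defects, with $t$ members say, a set of at most $C(t+1)$ points meets every abnormal pair.

*Proof:* Let $X$ be the union of the defects and the set in (d). Then $|X|\le C'(t+1)$ with $C':=C+k$. In all our colorings, the color of a point determines its layer and whether it lies in $X$. For $S\subseteq V$, write $m:=n-|S|$. We choose $\varepsilon$ last; the constants $M,\kappa,\tau_0,\rho$ below do not depend on it.

*Step 1: counting partial symmetries.* We claim that

$$A(S)\le n^{|X|+O(m+\log n)},\tag{9}$$

where the implied constant depends on $\varepsilon$. If $m\ge\varepsilon n/2$, this follows from $A(S)\le n^n$.

Otherwise, fix the image $S'$ of the embedding, in at most $n^m$ ways. Two points of $S'\setminus X$ in the same layer do not form a defect, by maximality. By (b), they have different symbols toward more than $\varepsilon n$ points, of which at least $\varepsilon n/2$ lie in $S'$. A random choice of $\lceil(4/\varepsilon)\ln n\rceil$ points therefore yields a set $T\subseteq S'$ that distinguishes all such pairs.

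Now specify the preimages of the points of $T\cup(X\cap S')$. The image of every other point is determined by its layer and its symbols toward the preimage of $T$. This proves (9).

It will thus suffice to show, for a constant $\gamma>0$, that

$$\ell(S)-c(S)\ge\begin{cases}\beta n|S|/32,&m\ge\beta n/4,\\ \gamma n(m+|X|+1),&m<\beta n/4.\end{cases}\tag{10}$$

In the first range, there are at most $n^{2s}$ choices of a set of size $s$ and an embedding of it. In the second, there are at most $n^m$ sets for each $m$, and (9) applies. Hence (10) gives $\Gamma=2^{-\Omega(n)}$.

*Step 2: the distributions.* Each pair of colors has a *nominal* set of symbols, which is the allowed set unless stated otherwise. If neither color belongs to $X$, the distribution is uniform on the nominal set. Otherwise, it is uniform on the nominal set with probability $1-\varepsilon$ and uniform on all symbols with probability $\varepsilon$.

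In both cases below, each pair with a non-nominal symbol can be charged to an endpoint in $X$, with no point charged more than $(k+2)\varepsilon n$ times. Let $f(S)$ count the pairs in $S$ that have two nominal symbols. For $\varepsilon\le1/2$,

$$c(S)\le f(S)+\varepsilon'n|S\cap X|,\qquad\varepsilon':=2\varepsilon+(k+2)\varepsilon\log(3/\varepsilon).\tag{11}$$

*Step 3: many defects.* Order the points of each defect. Its *kind* consists of their layers, the large layer $j$ and the rare pattern. Let $M$ be an integer that exceeds both $64(k+1)/\beta$ and the number of kinds. Define

$$\tau:=\lfloor t/M\rfloor\le n/M,\qquad\kappa:=2^{-k}\beta/10,\qquad N:=2^{\lambda n-\kappa\tau}.$$

Suppose that $\tau\ge1$. Choose $\tau$ defects of the same kind, each of size $p$, and let $Q$ be their union. Choose $Z\subseteq L_j$ with $|Z|=\lceil\beta n/2\rceil$. Since $j$ is not free to itself, $Z$ and $Q$ are disjoint. We use three sorts of colors.

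- A point of $Q$ is colored by the number of its defect and its position in it. Each such color has $\lceil N/n\rceil$ host points.
- A point of $Z$ is colored by its membership in $X$ and the list of its patterns toward the $\tau$ defects. A rare or disallowed pattern is replaced by an arbitrary one of the other $2^p-1$ allowed patterns. Each such color has $\lceil N(2^p-1)^{-\tau}\rceil$ host points.
- Any other point is colored by its layer and its membership in $X$. Each such color has $\lceil N\rceil$ host points.

Between $Q$ and $Z$, the only nominal symbol is the one in the list. For each defect, at most $(k+1)\varepsilon n$ points of $Z$ have their pattern replaced. Together with (a), this verifies the charging condition.

The model depends only on $\tau$ and the kind, and its size is $O(N)$. We can therefore fix $\tau_0\ge1$ so that the models with $\tau_0\le\tau\le n/M$ have total size at most $\delta2^{\lambda n}/2$. We use them when $\tau\ge\tau_0$.

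We have $f(S)\le\lambda|S|^2-|S\cap Q||S\cap Z|$. Since $Q\subseteq X$ and $\log n\le\varepsilon'n$, (11) yields

$$\ell(S)-c(S)\ge\lambda m|S|+\big(|S\cap Q|-\tau\log(2^p-1)\big)|S\cap Z|-\kappa\tau|S|-2\varepsilon'n|S\cap X|.\tag{12}$$

If $m\ge\beta n/4$, the right side is at least $|S|\big(\beta n/16-(k+1)\tau-2\varepsilon'n\big)$. This gives (10) provided that $\varepsilon'\le\beta/128$.

If $m<\beta n/4$, then $|S\cap Z|\ge\beta n/4$ and $|S\cap Q|\ge p\tau-m$. Also $p-\log(2^p-1)\ge2^{-k}$. So the second term of (12) is at least $\frac52\kappa\tau n-m|Z|$. Moreover, $\lambda|S|-|Z|\ge n/8$ and $|X|\le2C'M\tau$. Provided that $\varepsilon'\le\kappa/(8C'M)$, we obtain

$$\ell(S)-c(S)\ge mn/8+\kappa\tau n,$$

which implies (10).

*Step 4: few defects.* Suppose that $\tau<\tau_0$, so that $|X|\le C'M\tau_0$. Put $\delta_0:=\delta/(5|I|)$. Color each point by its layer and its membership in $X$. Give a color in layer $i$ a total of $\lceil\delta_02^{\lambda n}\rceil$ host points if it belongs to $X$, and $\lceil(w_i+\delta_0)2^{\lambda n}\rceil$ otherwise. This model has size at most $(\sum_iw_i+\delta/2)2^{\lambda n}$.

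Let $\rho:=\frac12\log(1+\delta_0/\max_iw_i)$. By (c), $\sum_ix_i\log(w_i+\delta_0)\ge2\rho$. For small $\varepsilon$ it follows that $\sum_i|L_i|\log(w_i+\delta_0)\ge\rho n$. Hence

$$\ell(S)\ge\lambda n|S|-O(|S|)\qquad\text{and}\qquad\ell(S)\ge\lambda n|S|+\rho n-O(m+1).$$

Combine these with (11) and $f(S)\le\lambda|S|^2$. The first bound gives (10) for $m\ge\beta n/4$. For $m<\beta n/4$, the second gives $\ell(S)-c(S)\ge mn/8+\rho n/2$, provided that $\varepsilon'\le\rho/(4C'M\tau_0)$. Since $|X|$ is bounded, (10) follows.

The disjoint union of the hosts that Lemma 1 supplies for these models is the required host. ∎

### A. Proof of Proposition 1

We need two counting facts. The second is a weak form of a result of Scheinerman and Zito [16].

**Lemma 4.** Fix $r\ge2$, symbols $\sigma_2,\dots,\sigma_r\in\{0,1\}$ and a class $\mathcal R$ of graphs. Let $n_1,\dots,n_r\in\{\lfloor n/r\rfloor,\lceil n/r\rceil\}$ sum to $n$. At least

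$$|\mathcal R_{n_1}|\,r^n\,2^{\lambda n^2-O(\log n)}$$

graphs on $[n]$ have a partition with these part sizes such that part $1$ induces a member of $\mathcal R$, each part $i\ge2$ is homogeneous with symbol $\sigma_i$, and a fraction $1/2+o(1)$ of the pairs between parts are edges.

*Proof:* There are $r^n2^{-O(\log n)}$ partitions and $|\mathcal R_{n_1}|$ choices for the first part. Choose the $\lambda n^2-O(1)$ symbols between parts at random. With probability $1-o(1)$, two things hold. Each vertex is adjacent to a fraction $1/2+o(1)$ of every other part. Both symbols occur between any two sets of at least $3\log n$ vertices in different parts.

In that event, a homogeneous set of size at least $\lfloor n/r\rfloor$ has $3\log n$ or more vertices in only one part. It contains all but $O(\log n)$ vertices of that part, and hence no vertex outside it. So there are at most $r(n+1)$ such sets, and the graph arises from only $n^{O(1)}$ partitions. ∎

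**Lemma 5.** Let $\mathcal R$ be hereditary with $|\mathcal R_n|\le2^{o(n)}$. There is a $d$ such that every graph in $\mathcal R$ has a homogeneous set missing at most $d$ vertices.

*Proof:* Take a maximal family of disjoint triples $(x,y,z)$ in which $z$ is adjacent to exactly one of $x$ and $y$. If there are $s$ triples, exchanging $x$ and $y$ in any subset of them gives $2^s$ distinct labeled graphs on $3s$ vertices. So $s$ is bounded. The remaining vertices contain no such triple and are therefore homogeneous. ∎

Now let $\mathcal G$ be as in the proposition. For each type $(a,b)$, fix $\sigma\in\{0,1\}^r$ with $a$ ones. Let $\mathcal R^{\sigma,i}$ consist of the graphs $F$ with the following property: $\mathcal G$ contains every graph that has a partition in which part $i$ induces $F$ and each part $j\ne i$ is homogeneous with symbol $\sigma_j$.

This class is hereditary. By Lemma 4 and minimal speed, it has $2^{o(n)}$ members on $[n]$. Let $d$ satisfy Lemma 5 for all $\sigma$ and $i$, and put

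$$s:=d+2,\qquad k:=3s,\qquad C:=2rk.$$

The template for $\sigma$ has layers $(i,+)$ of weight $1$ and $(i,-)$ of weight $0$, for $i\in[r]$. Layers with different $i$ are free. The allowed symbol is $\sigma_i$ within $(i,+)$ and within $(i,-)$, and is $1-\sigma_i$ between them.

Fix $\delta>0$. Take the disjoint union of $U_n$ and the $\nu$ hosts from Lemma 3. It has at most $(\nu r+\nu\delta+o(1))2^{\lambda n}$ vertices. Suppose that, for infinitely many $n$, some $G\in\mathcal G_n$ does not embed in it. We derive a contradiction, passing to subsequences as needed. Since $\delta$ is arbitrary, this will prove the proposition.

*Step 1: $R$ has $o(n^{r+1})$ copies of $K_{r+1}$.* This is a standard argument (compare [17]). Suppose otherwise and fix $h$. By supersaturation [18], for each fixed $K$ the graph $R$ has $\Omega(n^{K(r+1)})$ complete $(r+1)$-partite subgraphs with parts of size $K$. By Ramsey's theorem, it then has $\Omega(n^{h(r+1)})$ such subgraphs with parts of size $h$ that are homogeneous in $G$, with a fixed list of symbols.

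Every fixed power of $\zeta$ is much larger than $1/q$. The counting principle therefore shows that $G$ realizes every adjacency pattern between homogeneous parts with these symbols. Some list occurs for infinitely many $h$. So $\mathcal G$ contains some $\mathcal H(a,b)$ with $a+b=r+1$, contrary to the definition of $r$.

Lemma 2 now gives $V_1,\dots,V_r$. By (6) and the counting principle, the following holds for each fixed $h$.

> (★) Let $J\subseteq[r]$, and let $\mathcal A_j\subseteq V_j^h$ have size $\Omega(n^h)$ for $j\in J$. Every adjacency pattern between $|J|$ tuples is realized by some choice of one tuple from each $\mathcal A_j$.

*Step 2: the parts are nearly homogeneous.* Pass to a subsequence on which every finite graph has a limiting induced density in each $G[V_i]$. Let $\mathcal D_i$ be the hereditary class of graphs whose limit is positive. By Ramsey's theorem, $\mathcal D_i$ contains all homogeneous graphs with some symbol $\sigma_i$.

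By (★), $\mathcal G$ contains every graph with a partition whose $i$th part lies in $\mathcal D_i$ for each $i$. So, after reordering the parts, $\sigma$ is the vector of a type and $\mathcal D_i\subseteq\mathcal R^{\sigma,i}$.

With probability $1-o(1)$, a random $h$-subset of $V_i$ therefore has edge density within $O(d/h)$ of $0$ or $1$. This density has variance $O(1/h)$. As $h$ is arbitrary, the limiting edge density of $G[V_i]$ is $0$ or $1$. Pairs with symbol $\sigma_i$ have positive density, so all but $o(n^2)$ pairs in $V_i$ have that symbol.

*Step 3: the layering.* Let $\mu_i(v)$ be the smaller of the numbers of neighbors and non-neighbors of $v$ in $V_i$. We claim that $\max_v\min_i\mu_i(v)=o(n)$.

If not, take a vertex $v$ with $\mu_i(v)=\Omega(n)$ for all $i$. Apply (★) to homogeneous tuples with prescribed adjacencies to $v$; by Step 2 there are $\Omega(n^h)$ of these in each part. It follows that $\mathcal G$ contains every graph obtained by adding one arbitrary vertex to a member of $\mathcal H(a,b)$. By Lemma 4,

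$$|\mathcal G_n|\ge2^{n-1}|\mathcal H(a,b)_{n-1}|\ge r^n2^{\lambda n^2+n/r-O(\log n)}.$$

This contradicts minimal speed and proves the claim.

For each $v$, choose $i$ minimizing $\mu_i(v)$. Put $v$ in layer $(i,+)$ if its majority symbol toward $V_i$ is $\sigma_i$, and in layer $(i,-)$ otherwise. By (5), (6) and Step 2, all but $o(n)$ vertices of $V_i$ go to $(i,+)$. Hence every vertex lies in $o(n)$ abnormal pairs, uniformly. Conditions (a), (b) and (c) of Lemma 3 follow, with $x_{(i,+)}=1/r$.

*Step 4: covering the abnormal pairs.* Take a maximal family of $t$ disjoint $(k,\varepsilon)$-defects. If $t\ge n/C$, then $V$ itself satisfies (d).

Otherwise, the defects cover fewer than $n/(2r)$ vertices. Let $Y_i$ be the set of uncovered vertices in layers $(i,+)$ and $(i,-)$. It contains $\Omega(n)$ vertices of $(i,+)$. Suppose that $Y_i$ contains $s$ disjoint abnormal pairs. Greedily add $s$ further vertices of $Y_i$ from layer $(i,+)$, creating no new abnormal pair. Call the resulting $k$-set $Q$.

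By maximality, $Q$ is not a defect. So, for each $j\ne i$, every pattern toward $Q$ is shown by at least $\varepsilon n/2$ vertices of $V_j$. Apply (★) with $J=[r]\setminus\{i\}$ to homogeneous tuples with prescribed patterns toward $Q$. Each of the finitely many $k$-vertex graphs outside $\mathcal R^{\sigma,i}$ has a fixed finite extension that witnesses this. Hence $G[Q]\in\mathcal R^{\sigma,i}$ for large $n$.

So $Q$ has a homogeneous subset missing at most $d$ vertices. This subset contains two added vertices $z,z'$ and both ends of an abnormal pair $\{x,y\}$. Its symbol is $\sigma_i$, because $\{z,z'\}$ is normal. The pairs $\{x,z\}$ and $\{y,z\}$ are normal too, so $x$ and $y$ lie in $(i,+)$. Then $\{x,y\}$ is normal, a contradiction.

Thus fewer than $2s$ vertices meet all abnormal pairs in $Y_i$. At most $kt+2sr\le C(t+1)$ vertices meet all abnormal pairs of $G$, and (d) holds. By Lemma 3, $G$ embeds, which is the desired contradiction. ∎

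### B. Proof of Theorem 1

For a type $(a,b)$, let $\mathcal F\subseteq\mathcal H(a,b)_n$ be the family counted in Lemma 4, with $\mathcal R$ the class of complete graphs or of edgeless graphs. It is invariant under permutations of $[n]$, and $|\mathcal F|\ge r^n2^{\lambda n^2-O(\log n)}$. Item (i) follows from (1). The "if" part of (ii) then follows from Proposition 1.

Conversely, let $U$ be a host with $N=(r+o(1))2^{\lambda n}$ vertices. By (1), $\mathcal G$ has minimal speed. Fix an embedding of each member of $\mathcal F$, and let $\varphi$ be the embedding of a uniformly random member. The entropy of $(\varphi(1),\dots,\varphi(n))$ is $\log|\mathcal F|\ge n\log N-o(n)$.

By subadditivity, some pair $(\varphi(2j-1),\varphi(2j))$ has entropy at least $2\log N-o(1)$. By Pinsker's inequality, it is within $o(1)$ of uniform in total variation. The edge density of $U$ is therefore, up to $o(1)$, the probability that a given pair is an edge in a random member of $\mathcal F$. That probability is $\lambda+a/r^2+o(1)$. Since this holds for every type $(a,b)$, there is only one type. ∎

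### C. Proof of Theorem 2

Forgetting orientations turns a host for posets into a host for comparability graphs. So it suffices to prove the lower bound for graphs and the upper bound for posets.

For the lower bound we use the three-level posets of Kleitman and Rothschild [19]. Split $[n]$ into a bottom level of size $\lfloor n/4\rfloor$, a middle level of size $\lfloor n/2\rfloor$ and a top level. There are $2^{3n/2-O(\log n)}$ ways to do so. Put the whole bottom level below the whole top level, and choose the relations between consecutive levels in any of $2^{\lfloor n^2/4\rfloor}$ ways.

For almost all choices, the degrees in the comparability graph are $n/4+o(n)$ in the middle level and $n/2+o(n)$ elsewhere. The graph then determines the middle level. It also determines the other two up to exchange, since they induce a complete bipartite graph. So there are at least $2^{n^2/4+3n/2-O(\log n)}$ comparability graphs, and (1) gives the lower bound.

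For the upper bound, take $r=k=C=2$ and a template with layers $0,1,2,3,4$ and weights

$$(w_0,\dots,w_4)=\big(0,\ 1/\sqrt2,\ \sqrt2,\ 1/\sqrt2,\ 0\big).$$

Within a layer, only $\parallel$ is allowed. From layer $i$ to layer $j>i$, the allowed symbols are $\prec$ and $\parallel$ if $j-i$ is odd, and $\prec$ alone if $j-i$ is even.

Fix $\delta>0$. The hosts of Lemmas 2 and 3 together have at most $(2\sqrt2+\delta+o(1))2^{n/4}$ points. Suppose that, for infinitely many $n$, some poset $G$ embeds in neither. We show that $G$ satisfies the conditions of Lemma 3.

*Step 1: three intervals.* Transitivity and the counting principle give

$$\sum_{x<y<z}W(x,y)W(y,z)\big(1-W(x,z)\big)=O(n^3/q),\tag{13}$$

$$\sum_{v<x<y<z}W(v,x)W(x,y)W(y,z)\big(1-W(v,z)\big)=O(n^4/q).\tag{14}$$

Each triangle of $R$ contributes at least $\zeta^3$ to (13). So $R$ has $o(n^3)$ triangles, and Lemma 2 gives $V_1$ and $V_2$. By (6) and (14), only $o(n^4)$ increasing quadruples alternate between these two sets.

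For fixed $\theta>0$, cut $[n]$ into consecutive intervals as follows. Let $J_1$ be the shortest initial interval containing $\lceil\theta n\rceil$ points of one of the two sets, say $V_1$. Let $J_2$ be the shortest next interval containing $\lceil\theta n\rceil$ points of $V_2$, and continue alternately until $[n]$ is exhausted. Four completed intervals would give $\theta^4n^4$ alternating quadruples. Hence

$$I_1:=J_1\cup J_2,\qquad I_2:=J_3,\qquad I_3:=J_4$$

partition $[n]$, and $I_2$ differs from $V_2$ in at most $4\lceil\theta n\rceil$ points. Now let $\theta\to0$ slowly.

The template and its weights are invariant under reversing the order, so we may assume that $|I_3|\ge|I_1|$. Thus $|I_2|=n/2+o(n)$ and $|I_3|\ge n/4-o(n)$.

By (6), $W$ equals $1/2$ on $I_1\times I_2$ and $I_2\times I_3$, up to a total error of $o(n^2)$. Apply (13) to triples from $I_1\times I_2\times I_3$. This shows that $W$ equals $1$ on $I_1\times I_3$ in the same sense. Triples from $I_1\times I_1\times I_2$, $I_2\times I_2\times I_3$ and $I_2\times I_3\times I_3$ show that $W$ equals $0$ within each interval.

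Put $\omega_{12}=\omega_{23}=1/2$, $\omega_{13}=1$, and $\omega_{ij}=0$ for $i\ge j$. By (5), there is an $\eta=\eta(n)\to0$ such that, for all $P\subseteq I_i$ and $Q\subseteq I_j$,

$$\Big|\#\{(x,y)\in P\times Q:x\prec y\}-\omega_{ij}|P||Q|\Big|\le\eta^3n^2.\tag{15}$$

*Step 2: the layering.* Call a set *big* if it has at least $\eta n$ points. For a point $v$, let $D_i^-$ and $D_i^+$ be the sets of points of $I_i$ below and above $v$. Transitivity and (15) have three consequences.

1. If $D_i^-$ and $D_j^+$ are both big, then $(i,j)=(1,3)$. Indeed, all of $D_i^-$ is below all of $D_j^+$.
2. If $D_j^-$ is big and $i<j$, then $I_i\setminus D_i^-$ is not big. Indeed, none of its points is below a point of $D_j^-$.
3. Dually, if $D_i^+$ is big and $j>i$, then $I_j\setminus D_j^+$ is not big.

Assign $v$ to a layer by the following table. The cases are exclusive by the first consequence.

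| Condition | Layer |
|---|---|
| $D_1^+$ is big | 0 |
| $D_2^+$ is big and $D_1^+$ is not | 1 |
| None of $D_1^+,D_2^+,D_2^-,D_3^-$ is big | 2 |
| $D_2^-$ is big and $D_3^-$ is not | 3 |
| $D_3^-$ is big | 4 |

In each case, the three consequences show that $v$ has only $O(\eta n)$ disallowed symbols toward $I_j$, when $I_j$ is regarded as layer $j$.

By (15), all but $O(\eta^2n)$ points $v\in I_j$ satisfy, for every $i$,

$$\big||D_i^-|-\omega_{ij}|I_i|\big|<\eta n,\qquad\big||D_i^+|-\omega_{ji}|I_i|\big|<\eta n.$$

Such points are assigned to layer $j$. This proves (a). Layers 2 and 3 are large, and every layer is free to one of them, which proves (b). Condition (c) holds with $x_0=x_4=0$ and $x_2=x_1+x_3=1/2$, because $(\sqrt2)^{1/2}(1/\sqrt2)^{1/2}=1$.

*Step 3: every abnormal pair contains a defect.* A point of layer 0 is below all but $o(n)$ points of layer 3, so it is a defect by itself. Consider an abnormal pair in which neither point is a defect. Its points can be named $x\in L_i$ and $y\in L_j$, with $i,j\ge1$, so that one of three cases holds.

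- *$j=i+2$ and $x\parallel y$.* Layer $i+1$ is large and free to both. None of its points $z$ satisfies $x\prec z\prec y$, so $\{x,y\}$ is a defect.
- *$x\prec y$, and $i-j\ge0$ is even.* Let $h\in\{2,3\}$ have parity opposite to $i$. If $h<i$, no $z\in L_h$ has $z\prec x$ and $z\parallel y$. If $h>i$, no $z\in L_h$ has $y\prec z$ and $z\parallel x$. Again $\{x,y\}$ is a defect.
- *$x\prec y$, and $i-j>0$ is odd.* If $i\ge3$, then more than $\varepsilon n$ points of $L_{i-1}$ are below $x$, since $x$ is not a defect. They are all below $y$, which violates (a) at $y$. If $(i,j)=(2,1)$, then more than $\varepsilon n$ points of $L_2$ are above $y$, and hence above $x$. This violates (a) at $x$. So the third case does not occur.

A maximal family of $t$ disjoint defects therefore meets every abnormal pair, and it has at most $2t$ points. This proves (d). By Lemma 3, $G$ embeds, a contradiction. Since $\delta$ is arbitrary, the theorem follows. ∎

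## IV. Discussion

### A. Relation to earlier methods

Random hosts were used by Bollobás and Thomason [20]. Alon [4] reached the exact constant for all graphs by embedding graphs with few symmetries in a random host, and treating the others in a much smaller host by group-theoretic means. We follow this division into one main host and several negligible ones. Here symmetry needs no separate treatment. Two vertices of one layer with nearly equal neighborhoods form a defect, and (9) bounds the symmetries in terms of the defects.

Lemma 2 is a stability counterpart of the regularity argument in [7]. The observation that an abnormal pair excludes a pattern toward many other points underlies the enumeration of triangle-free graphs [21] and of posets [19]. Classes such as $\mathcal R^{\sigma,i}$ appear in work on typical structure, for instance by Norin and Yuditsky [22]. The additional ingredient is Step 3 of Lemma 3, which turns an excluded pattern into a smaller host. The patterns are recorded on a small set $Z$, and the random host spreads the saving over all the labels.

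### B. On classes of larger speed

Proposition 1 does not cover classes whose typical members carry substantial information inside the parts. Perfect graphs are an example. One of their two parts may be an arbitrary disjoint union of cliques, so Lemma 4 and (1) force a remainder of at least $(1/2-o(1))\log n$ in (2). Theorem 2 shows that minimal speed is not necessary for (1) to be asymptotically exact. We do not know whether every class with $|\mathcal G_n|=2^{\lambda n^2+O(n)}$ has $u(\mathcal G_n)=O(2^{\lambda n})$.

### C. Limitations of the hosts

The hosts are random, and the proofs give neither an efficient encoder nor a rate for the $o(1)$ terms. The host in Theorem 2 is also not transitive. The theorem therefore does not determine the order of the smallest *poset* that contains all $n$-element posets. See [23] for recent work on that problem.
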